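# A first-passage proof of the quenched and annealed Varadhan formulas for one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Wang, Yang and Zhang on the small-time asymptotics of heat kernels of one-dimensional diffusions in a random environment. Both bounds come from decomposing the path at a hitting time. The upper bound then reduces to the inequality $\alpha^2+\beta^2\ge2\alpha\beta$, applied to a solution of an ordinary differential equation. The lower bound reduces to the reflection principle. The proof also weakens the hypotheses of the annealed theorem.

## 1. Setting and results

Let $a(x,W)$ and $\rho(x,W)$ be jointly measurable real functions of $x\in\mathbb R$ and of an environment $W\in(\Omega,\mathcal F,\mathbb P)$. We usually omit $W$ from the notation. Throughout we assume:

**(H1)** Almost surely, $a$ and $\rho$ are continuous and $\int_0^\infty e^{-a}=\int_{-\infty}^0e^{-a}=\infty$.

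Put
$$
S(x)=\int_0^xe^{-a},\qquad \mu(dx)=e^{\rho(x)}dx,\qquad
\Lambda_W(x)=\int_0^x\sqrt{\tfrac12e^{\rho-a}},\qquad
d_W(x,y)=|\Lambda_W(y)-\Lambda_W(x)|.
$$
Let $X$ be the diffusion with generator $e^{-\rho}(e^af')'$, that is, with scale function $S$ and speed measure $\mu$. Let $p^W$ be its continuous transition density with respect to $\mu$. The quenched and annealed heat kernels with respect to Lebesgue measure are
$$
q^W(t,x,y)=p^W(t,x,y)\,e^{\rho(y)},\qquad q(t,x,y)=\mathbb E\,q^W(t,x,y).
$$
For the annealed kernel we use one moment condition:

**(M)** The function $(y,z)\mapsto\mathbb E\big[e^{\rho(y)-a(z)}+e^{\rho(y)-\rho(z)}\big]$ is locally bounded on $\mathbb R^2$.

**Theorem.** *Assume (H1).*

*(a) For almost every $W$,*
$$
\lim_{t\downarrow0}t\log q^W(t,x,y)=-\tfrac12d_W(x,y)^2,
$$
*uniformly on compact subsets of $\mathbb R^2$.*

*(b) Assume also (M), and put $J(x,y)=\frac12\operatorname{ess\,inf}_W d_W(x,y)^2$. Then, for all $x,y\in\mathbb R$,*
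$$
\lim_{t\downarrow0}t\log q(t,x,y)=-J(x,y).
$$
*If $J$ is continuous, the convergence is uniform on compact subsets of $\mathbb R^2$.*

### Previous results

Wang, Yang and Zhang [WYZ2, Theorems 2.1 and 2.2] proved (a) under (H1). They proved (b), with locally uniform convergence and with
$$
J(x,y)=\tfrac12\min_{\Lambda\in\mathscr L}|\Lambda(y)-\Lambda(x)|^2, \tag{1}
$$
under two further hypotheses:

**(H2)** $\mathbb E\exp\big(2\sup_K|\rho|+2\sup_K|a|\big)<\infty$ for every compact interval $K$.

**(H3)** The support $\mathscr L$ of the law of $\Lambda_W$ is compact for locally uniform convergence, and its elements are strictly increasing.

Our theorem contains theirs. Clearly (H2) implies (M). The set $\mathscr L$ has full measure, and every neighbourhood of one of its points has positive measure. Hence $\operatorname{ess\,inf}d_W(x,y)=\inf_{\Lambda\in\mathscr L}|\Lambda(y)-\Lambda(x)|$. If $\mathscr L$ is compact, our $J$ therefore equals (1). It is then continuous, being the minimum of a jointly continuous function over a compact set.

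The deterministic formula goes back to Varadhan [V]. S. Watanabe obtained the pointwise limit in dimension one for general speed measures ([KW, Appendix 2], as quoted in [F, (1.2)]), and Norris [N] treated Lipschitz Riemannian manifolds. Such limit theorems do not by themselves give (b), which needs an upper bound that can be integrated over $W$. For Brox's diffusion, Chen and Wang [CW] proved quenched short-time Gaussian bounds with unspecified constants in the exponent. To our knowledge, [WYZ2] contains the only previous proof of the annealed formula.

### What is new

The main contribution is the proof, which uses none of the results above.

| Step | In [WYZ2] | Here |
|---|---|---|
| Upper bound | Dirichlet forms, Davies's weighted semigroups, and the Caccioppoli inequality and Moser iteration of [WYZ1] | A first-order differential inequality and Cauchy–Schwarz (§3) |
| From probabilities to a lower bound on the density | Exit estimates of [WYZ1], a Hölder estimate, chaining, and a split of the time interval | Monotonicity of $t\mapsto p(t,y,y)$ (Lemma 3) |
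| Lower bound on probabilities | Cameron–Martin tubes and stability of the random clock | Itô's formula and the reflection principle (Lemma 4) |
| Annealed lower bound | A finite cover and uniformly good events | Fatou's lemma (§5) |

Part (b) is also more general than before. Condition (M) has no supremum inside the expectation. The pointwise limit needs no part of (H3), and the uniform limit needs only continuity of $J$.

The individual devices have classical sources. First-passage decompositions are in Itô and McKean [IM]. Inequality (6) below is a one-dimensional form of Agmon's decay estimate [A]. Inserting exponential weights into the Chapman–Kolmogorov equation is an idea of Davies [D] and Grigor'yan [G]. What shortens the argument is that we take $L^2$ norms in space *and time*. Waiting for a hitting time is then a translation, which preserves the norm, so no parabolic mean-value inequality is needed.

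## 2. Standard facts

In §§2–4 we fix an environment satisfying (H1) and write $p,\Lambda,d$ for $p^W,\Lambda_W,d_W$. We also fix a compact interval $K$ and let $K^1$ be its closed $1$-neighbourhood. We write $P_x,E_x$ for the law and expectation of $X$ started at $x$, and $T_m$ for the hitting time of $m$.

By the Itô–McKean construction, $Y=S(X)$ is a time-changed Brownian motion. It is a continuous local martingale with
$$
d\langle Y\rangle_s=\sigma(Y_s)^2\,ds,\qquad \sigma\circ S=\sqrt2\,e^{-(a+\rho)/2}=S'/\Lambda'.
$$
By (H1), $X$ is conservative and recurrent, so all $T_m$ are almost surely finite.

We use two textbook facts about one-dimensional diffusions; see [IM, §§4.6 and 4.11] or [BS, Chapter II].

**(F1)** The density $p$ is jointly continuous on $(0,\infty)\times\mathbb R^2$ and symmetric in $x,y$. It satisfies
$$
p(s+t,x,y)=\int p(s,x,z)\,p(t,y,z)\,\mu(dz).
$$

**(F2)** For $\lambda>0$, the equation $(e^aw')'=\lambda e^\rho w$ has a positive increasing solution $u$ and a positive decreasing solution $v$ such that
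$$
E_xe^{-\lambda T_m}=\frac{u(x)}{u(m)}\quad(x\le m),\qquad
\int_0^\infty e^{-\lambda s}p(s,m,m)\,ds=\frac{uv}{e^a(u'v-uv')}(m).
$$
Since the coefficients are continuous, $u$ and $e^au'$ are $C^1$.

The time-change construction is measurable in $W$. Hence so is $q^W(t,x,y)=\lim_n\frac n2P_x(|X_t-y|<1/n)$, and $q$ is well defined.

Let $x\le m$. A path from $x$ that is above $m$ at time $s$ has hit $m$ before time $s$. The strong Markov property therefore gives, for every $s>0$, the **first-passage identity**
$$
p(s,x,z)=E_x\big[p(s-T_m,m,z);\,T_m<s\big]\qquad\text{for a.e. }z>m. \tag{2}
$$

## 3. The upper bound

Put $N=\int_{K^1}(e^{-a}+e^{-\rho})$.

**Proposition 1.** *For all $x,y\in K$ and $t>0$,*
$$
p(t,x,y)\le\frac{Ne^t}{t}\Big(2+\frac{d(x,y)^2}{t}\Big)\exp\Big(-\frac{d(x,y)^2}{2t}\Big). \tag{3}
$$

Given $k\ge0$, put $\lambda=1+k^2/2$. Define $h_x(s,z)=e^{-\lambda s}p(s,x,z)$ for $s>0$, and $h_x(s,z)=0$ for $s\le0$. Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^2,ds\,\mu(dz))$.

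**Lemma 2.** *For $x\in K$ we have $\|h_x\|^2\le N/2$ and*
$$
\|\mathbf 1_{\{z>m\}}h_x\|^2\le\tfrac N2\,e^{-2k\,d(x,m)}\qquad(m\ge x).
$$
*The same bound holds for $\|\mathbf 1_{\{z<m\}}h_x\|^2$ when $m\le x$.*

*Proof.* By reflecting the line, it suffices to treat $m\ge x$. Take $u$ from (F2) and put
$$
\theta=e^auu'.
$$
The function $e^au'$ is nonnegative and strictly increasing on $\mathbb R$, so $\theta>0$. By (F1), (F2) and $v'\le0$,
$$
\|h_m\|^2=\int_0^\infty e^{-2\lambda s}p(2s,m,m)\,ds\le\frac12\,\frac{u}{e^au'}(m)=\frac{u(m)^2}{2\theta(m)}. \tag{4}
$$
Identity (2) says that $h_x(s,z)=E_x[e^{-\lambda T_m}h_m(s-T_m,z)]$ almost everywhere on $\{z>m\}$. Translation in $s$ preserves the norm. Minkowski's inequality, (F2) and (4) thus give
$$
\|\mathbf 1_{\{z>m\}}h_x\|^2\le\big(E_xe^{-\lambda T_m}\big)^2\|h_m\|^2\le\frac{u(x)^2}{2\theta(m)}. \tag{5}
$$

We bound the denominator and the numerator using
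$$
\theta'=e^a(u')^2+\lambda e^\rho u^2 .
$$
Since $\lambda\ge k^2/2$, the inequality $\alpha^2+\beta^2\ge2\alpha\beta$ gives $\theta'\ge\sqrt2\,k\,e^{(a+\rho)/2}uu'=2k\Lambda'\theta$. Hence
$$
\theta(m)\ge e^{2k\,d(x,m)}\,\theta(x). \tag{6}
$$
Since $u$ increases, $u(x)=u(x-1)+\int_{x-1}^xu'\le\int_{x-1}^x(u+u')$. By Cauchy–Schwarz and $\lambda\ge1$,
$$
u(x)^2\le\int_{x-1}^x(e^{-\rho}+e^{-a})\cdot\int_{x-1}^x\big(e^\rho u^2+e^a(u')^2\big)\le N\int_{x-1}^x\theta'\le N\theta(x). \tag{7}
$$
Inserting (6) and (7) into (5) gives the tail bound. Combining (7) with (4) at $m=x$ gives $\|h_x\|^2\le N/2$. ∎

*Proof of Proposition 1.* By symmetry we may assume $x\le y$. Put $D=d(x,y)$ and choose $k=D/t$. Let
$$
\psi(z)=\min\{(\Lambda(z)-\Lambda(x))^+,\,D\}.
$$
For $0<r<D$ we have $\{\psi>r\}=(m,\infty)$, where $m\in(x,y)$ satisfies $d(x,m)=r$. So Lemma 2 gives
$$
\|e^{k\psi}h_x\|^2=\|h_x\|^2+\int_0^D2ke^{2kr}\,\|\mathbf 1_{\{\psi>r\}}h_x\|^2\,dr\le\tfrac N2(1+2kD).
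$$
Likewise $\{D-\psi>r\}=(-\infty,m)$, where now $d(m,y)=r$. Hence the same bound holds for $\|e^{k(D-\psi)}h_y\|^2$.

By (F1), $e^{-\lambda t}p(t,x,y)=\int h_x(s,z)h_y(t-s,z)\,\mu(dz)$ for every $s\in(0,t)$. Integrate over $s$ and apply Cauchy–Schwarz:
$$
t\,e^{kD-\lambda t}p(t,x,y)=\int_0^t\!\!\int e^{k\psi(z)}h_x(s,z)\cdot e^{k(D-\psi(z))}h_y(t-s,z)\,\mu(dz)\,ds\le\tfrac N2(1+2kD).
$$
Since $kD=D^2/t$ and $kD-\lambda t=D^2/(2t)-t$, this implies (3). ∎

The prefactor in (3) is not optimal in $t$, but this has no effect on the logarithmic scale.

## 4. The lower bound

**Lemma 3.** *There is $c>0$ such that $p(t,x,y)\ge c\,P_x(T_y<t)$ for all $x\le y$ in $K$ and $0<t\le1$.*

*Proof.* By (F1), $p(2t,y,y)=\|p(t,y,\cdot)\|_{L^2(\mu)}^2$. This is positive because $p(t,y,\cdot)$ has integral one. It is nonincreasing in $t$ because a symmetric Markov semigroup contracts $L^2(\mu)$. By continuity, $c=\min_{y\in K}p(1,y,y)>0$.

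Take $m=y$ and $s=t$ in (2), and let $z\downarrow y$ along points where the identity holds. Continuity and Fatou's lemma give
$$
p(t,x,y)\ge E_x\big[p(t-T_y,y,y);\,T_y<t\big]\ge c\,P_x(T_y<t).\qquad∎
$$

For smooth coefficients, $\Lambda(X)$ is a Brownian motion with locally bounded drift (the Lamperti transform). The next proof applies this idea to an approximation $f$ of $\Lambda$.

**Lemma 4.** *For every $\varepsilon>0$ there is $t_0>0$ such that, for all $x\le y$ in $K$ and $0<t\le t_0$,*
$$
P_x(T_y<t)\ge\exp\Big(-\frac{\big((1+\varepsilon)d(x,y)+3\varepsilon\big)^2}{2t}\Big).
$$

*Proof.* By the Weierstrass theorem there is a polynomial $F$ with $1\le F'\sigma\le1+\varepsilon$ on $S(K^1)$. Then $f=F\circ S$ satisfies
$$
\Lambda'\le f'\le(1+\varepsilon)\Lambda'\quad\text{on }K^1.
$$
Put $\ell=\min K-1$ and $C=\frac12\max_{S(K^1)}|F''|\sigma^2$. Choose $\delta\in(0,\varepsilon]$ with $2\delta\le f(\min K)-f(\ell)$. Then choose $t_0>0$ with $Ct_0\le\delta$ and $\sqrt{2\pi t_0}\le2\delta$. None of these choices depends on $x$ or $y$.

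Start $X$ at $x$, and let $\tau=T_\ell\wedge T_y$ and $Z_s=\int_0^sF'(Y_r)\,dY_r$. By the Dambis–Dubins–Schwarz theorem [RY, Chapter V, §1], $Z_s=B(\langle Z\rangle_s)$ for a standard Brownian motion $B$. For $s\le\tau$ we have $X_s\in[\ell,y]\subset K^1$. The choice of $F$ and Itô's formula for $F(Y)$ then give
$$
\langle Z\rangle_s\ge s,\qquad \big|f(X_s)-f(x)-B(\langle Z\rangle_s)\big|\le Cs\qquad(s\le\tau). \tag{8}
$$

Let $t\le t_0$, put $b=f(y)-f(x)+\delta$, and consider the event
$$
A=\Big\{\min_{[0,t]}B>-\delta,\ B(t)>b\Big\}.
$$
We claim that $T_y<t$ on $A$. Suppose that $\langle Z\rangle_s=t$ for some $s\le\tau$. Then $s\le t$, and (8) gives $f(X_s)>f(x)+b-\delta=f(y)$, contradicting $X_s\in[\ell,y]$. Therefore $\tau\le\langle Z\rangle_\tau<t$. Now (8) gives $f(X_\tau)>f(x)-2\delta\ge f(\ell)$. So $X_\tau=y$, and the claim follows.

By the reflection principle,
$$
P_x(A)=P_x\big(B(t)>b\big)-P_x\big(B(t)>b+2\delta\big)\ge\frac{2\delta}{\sqrt{2\pi t}}\,e^{-(b+2\delta)^2/(2t)}.
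$$
The prefactor is at least $1$, and $b+2\delta\le(1+\varepsilon)d(x,y)+3\varepsilon$. ∎

## 5. Proof of the theorem

**(a)** The distance $d$ is bounded on $K\times K$, and $p$ is symmetric. For each $\varepsilon>0$, Proposition 1 and Lemmas 3 and 4 therefore give
$$
-\tfrac12\big((1+\varepsilon)d(x,y)+3\varepsilon\big)^2+o(1)\le t\log p(t,x,y)\le-\tfrac12d(x,y)^2+o(1)
$$
as $t\downarrow0$, uniformly in $x,y\in K$. Since $\varepsilon$ is arbitrary, $t\log p\to-d^2/2$ uniformly on $K\times K$. Finally, $t\log q^W=t\log p+t\rho(y)$, and $\rho$ is bounded on $K$.

**(b)** *Upper bound.* By (M) and Tonelli's theorem, $C_K=\sup_{y\in K}\mathbb E[e^{\rho(y)}N]$ is finite. The function $r\mapsto(2+r)e^{-r/2}$ decreases on $[0,\infty)$, and $d_W(x,y)^2\ge2J(x,y)$ almost surely. Multiplying (3) by $e^{\rho(y)}$ and taking expectations gives
$$
q(t,x,y)\le\frac{2C_Ke^t}{t}\Big(1+\frac{J(x,y)}t\Big)e^{-J(x,y)/t}\qquad(x,y\in K,\ t>0).
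$$
On $K\times K$ we have $J\le J(\min K,\max K)<\infty$. Hence
$$
\limsup_{t\downarrow0}\,\sup_{x,y\in K}\big(t\log q(t,x,y)+J(x,y)\big)\le0. \tag{9}
$$

*Lower bound.* Let $t_n\downarrow0$ and $(x_n,y_n)\to(x,y)$, and fix $j>J(x,y)$. Consider the events
$$
\Omega_n=\big\{W:\ q^W(t_n,x_n,y_n)\ge e^{-j/t_n}\big\}.
$$
By (a), almost every $W$ with $\frac12d_W(x,y)^2<j$ lies in $\Omega_n$ for all large $n$. By Fatou's lemma and the definition of $J$,
$$
\liminf_n\mathbb P(\Omega_n)\ge\mathbb P\big(\tfrac12d_W(x,y)^2<j\big)>0.
$$
Since $q(t_n,x_n,y_n)\ge e^{-j/t_n}\,\mathbb P(\Omega_n)$ and $j>J(x,y)$ is arbitrary,
$$
\liminf_n\,t_n\log q(t_n,x_n,y_n)\ge-J(x,y). \tag{10}
$$

Taking $(x_n,y_n)=(x,y)$ in (10) and using (9) proves the pointwise limit.

Now let $J$ be continuous, and suppose that the convergence is not uniform on $K\times K$. By (9), there are $\eta>0$, $t_n\downarrow0$ and $x_n,y_n\in K$ such that
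$$
t_n\log q(t_n,x_n,y_n)\le-J(x_n,y_n)-\eta.
$$
Along a subsequence $(x_n,y_n)$ converges, and continuity of $J$ then contradicts (10). ∎

**Examples.** Let $W$ be a two-sided Brownian motion.

1. For Brox's diffusion, $a=-W$ and $\rho=\log2-W$. The expectation in (M) equals $3e^{|y-z|/2}$, and both limits equal $-|x-y|^2/2$.
2. Take $\rho=0$ and $e^{-a}=2(1+e^W)^2$. Then (H1) and (M) hold, and $\Lambda_W'=1+e^W$. Hypothesis (H3) fails because $\Lambda_W(1)$ is unbounded. Wiener measure has full support among continuous paths vanishing at $0$, so $J(x,y)=|x-y|^2/2$. Part (b) thus gives locally uniform convergence in a case not covered by [WYZ2, Theorem 2.2].
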